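# K3 Surfaces, Siegel Disks and Minimal Entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iwasaki and Takada proved that the Picard numbers of K3 surfaces carrying an automorphism with a Siegel disk are exactly $0,2,\dots,18$. For each of these ten numbers we determine the least entropy of such an automorphism. We also find all entropies below $\log(5/4)$ that are compatible with a Siegel disk. If resonant rotations are admitted, then every Salem number of degree $4$, $6$, $8$, $12$ or $14$ occurs, and each Picard number $2,4,\dots,18$ supports infinitely many incommensurable entropies.

## 1 Introduction

Let $f$ be an automorphism of a complex K3 surface $X$ with Picard number $\rho(X)$. Its entropy is $\log\lambda(f)$, where $\lambda(f)$ is the spectral radius of $f^*$ on $H^2(X,\mathbb Z)$. It multiplies a nonzero holomorphic $2$-form $\eta$ by a number $\delta=\delta(f)$ of modulus one. We call $\tau=\delta+\delta^{-1}$ the *special trace*.

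Suppose that on a neighborhood $U$ of a fixed point, $f$ is holomorphically conjugate to a rotation $(z_1,z_2)\mapsto(\alpha_1z_1,\alpha_2z_2)$ of the bidisk, of infinite order. We call $U$ a *Siegel disk* if $\alpha_1,\alpha_2$ are multiplicatively independent, and a *resonant disk* otherwise. If $f$ has a Siegel disk, then $X$ is non-projective, $\lambda(f)$ is a Salem number conjugate to $\delta$, and
$$\deg\lambda(f)=22-\rho(X).\tag{1}$$
For these facts see [M1, IT2].

The first Siegel disks on K3 surfaces are due to McMullen [M1], with $\rho=0$. Oguiso [O] obtained $\rho=8$. Iwasaki and Takada obtained $\rho=12$ in [IT1], and proved in [IT2] that the possible values are exactly $0,2,\dots,18$. Iwasaki [I] produced many further disks of both kinds by the hypergeometric method. Cao [C] recently found rotation domains without a center on projective K3 surfaces. Our main result is the sharp quantitative form of the theorem of [IT2].

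**Theorem 1.1.** *If an automorphism $f$ of a K3 surface of Picard number $\rho$ has a Siegel disk, then $\lambda(f)\ge\Lambda_\rho$. For every $\rho=0,2,\dots,18$ equality is attained. Here $\Lambda_\rho$ is the smallest Salem number of degree $22-\rho$, except that $\Lambda_4$ is the second smallest of degree $18$.*

| $\rho$ | 0 | 2 | 4 | 6 | 8 | 10 | 12 | 14 | 16 | 18 |
|---|---|---|---|---|---|---|---|---|---|---|
| $\Lambda_\rho$ | 1.23566 | 1.23261 | 1.21972 | 1.23632 | 1.20003 | 1.24073 | 1.17628 | 1.28064 | 1.40127 | 1.72208 |

The examples of [IT2, Theorem 7.4] already attain $\Lambda_\rho$ for $\rho=2,8,10,12,16,18$. For $\rho=4,6,14$ they use respectively the 22nd, 5th and 16th Salem number of the relevant degree. For $\rho=0$, McMullen's method needs trace $-1$, while $\Lambda_0$ has trace $0$. We settle these four cases. Three further constructions give the bottom of the spectrum.

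**Theorem 1.2.** *A number $\lambda<5/4$ equals $\lambda(f)$ for a K3 surface automorphism with a Siegel disk if and only if it is one of the ten Salem numbers*
$$1.17628,\ 1.20003,\ 1.20262,\ 1.21639,\ 1.21972,\ 1.23039,\ 1.23261,\ 1.23566,\ 1.23632,\ 1.24073.$$
*Thus every positive entropy below $\log(5/4)$ that occurs on a non-projective K3 surface also occurs with a Siegel disk.*

One would like to know the whole spectrum. We do not determine it, nor do we decide whether infinitely many K3 surfaces carry Siegel disks. The number of fixed points grows like $\lambda$, and fixed point formulas then fail to show that the multipliers are algebraic. For resonant disks this difficulty disappears.

**Theorem 1.3.**

1. *Let $\lambda$ be a Salem number of degree $d$, $4\le d\le14$. If $d=10$, assume that $\mathbb Q(\lambda)/\mathbb Q(\lambda+\lambda^{-1})$ ramifies at some finite prime. Then for every conjugate $\delta\in S^1$ of $\lambda$ there is a K3 surface automorphism $f$ with a resonant disk such that $\lambda(f)=\lambda$, $\delta(f)=\delta$ and $\rho=22-d$.*
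2. *For each $\rho=2,4,\dots,18$, automorphisms with a resonant disk on K3 surfaces of Picard number $\rho$ realize infinitely many pairwise incommensurable entropies.*

The article is organized as follows. In §2 we construct the lattices, and in §§3–4 we prepare fixed point formulas for $f$ and $f^2$. Siegel disks are produced in §5, apart from the hardest case $\rho=0$, which occupies §6. Theorem 1.3 is proved in §7. The Salem polynomials used are listed in the Appendix. Decimals are rounded values of explicit algebraic numbers.

## 2 Construction of Lattices

Root lattices are taken negative definite. We use the following standard consequence of the Torelli theorem and the surjectivity of the period map; see [M2] and [IT2, §§1–2].

**Lemma 2.1.** *Let $F$ be an isometry of an even unimodular lattice $L$ of signature $(3,19)$, and let $S$ be a Salem polynomial of degree $d$. Suppose that $T=\ker S(F)$ has signature $(3,d-3)$, the plane belonging to the roots $\delta^{\pm1}\in S^1$ being positive. Put $N=T^\perp$. Then for some $w$ in the Weyl group of $N$, the isometry $wF$ is induced by a K3 surface automorphism $f$ with $\delta(f)=\delta$ and $\operatorname{Pic}X=N$. The curves of $X$ correspond to the simple roots of $N$. If $F$ preserves a system of simple roots, one may take $w=1$.*

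The next lemma follows the approach of [GM] and [BT]. Let $t$ be a Salem number or a root of unity of order at least $3$, with minimal polynomial $P$. Put $K=\mathbb Q(t)$ and $k=\mathbb Q(t+t^{-1})$. We consider two situations:

* (a) $K/k$ is unramified at all finite primes. Put $\mathfrak R=\mathcal O_K$.
* (b) Exactly one finite prime $\mathfrak R$ of $K$ is ramified over $k$, and its norm is an odd prime $r$.

The order $\mathcal O_k[t]$ has discriminant $(t-t^{-1})^2$. So (a) holds if $|P(1)P(-1)|=1$, and (b) holds if $|P(1)P(-1)|=r$.

**Lemma 2.2.** *Prescribe a sign at each complex place of $K$. Let $\mathfrak p$ be $\mathcal O_k$ or an odd prime of $k$ inert in $K$. In case (a), assume that the resulting signature is $0$ or $4$ modulo $8$, respectively. Then $K$ contains an even lattice with these signs on which $t$ acts isometrically, with discriminant module $\mathcal O_K/\mathfrak p\mathfrak R$.*

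*Proof.* The local norm residue classes of an element $c\in k^\times$ can be prescribed at all places but one non-split place, almost all classes being trivial. At an inert prime the class is the parity of the valuation. At a real place that becomes complex it is the sign.

In case (b), leave the ramified prime free. We then find $c$ with the given signs and a fractional ideal $I$ such that $c\,\mathfrak d_kI\bar I=\mathfrak p$, where $\mathfrak d_k$ is the different. The form $\operatorname{Tr}_{K/\mathbb Q}(cx\bar y)$ on $I$ is even, and its dual lattice is $(\mathfrak p\mathfrak R)^{-1}I$.

In case (a), leave an odd inert prime $\mathfrak q$ free, taking $\mathfrak q=\mathfrak p$ if $\mathfrak p$ is prime. The same construction gives discriminant module $0$ or $\mathcal O_K/\mathfrak q$. The latter is a Hermitian line over a finite field, whose Gauss sum is negative. By Milgram's formula the signature is $0$ or $4$ modulo $8$ accordingly, so the hypothesis selects the desired alternative. $\square$

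Two even lattices with isometries can be glued along equivariantly anti-isometric primary parts of their discriminant forms [M2]. We need two instances.

* (G1) A form on $\mathbb Z/r$ is determined by its signature modulo $8$. In case (b), $t$ acts on this part by $\pm1$ according as $r\mid P(\pm1)$.
* (G2) Suppose the trace polynomials of $S$ and of the cyclotomic polynomial $\Phi_l$, $l\ge3$, have resultant $\pm p$, where $p\equiv-1\bmod l$ is an odd prime. Their common root modulo $p$ defines an inert prime of norm $p$ on each side. The two resulting Hermitian lines over $\mathbb F_{p^2}$ can be glued, because the norm to $\mathbb F_p$ is surjective.

From now on $T$ has signature $(3,d-3)$, with positive plane at the chosen $\delta$.

## 3 Fixed Point Formulas

Let $f$ be as in Lemma 2.1. An isolated fixed point has a multiplicity $\mu$ and a holomorphic index $\nu$, which is a Grothendieck residue. At a transverse point, $\mu=1$ and $\nu=1/\det(I-df)$. To a pointwise fixed curve we assign $\mu=2$ and $\nu=(1+\delta)/(1-\delta)^2$. Write $\mu(f,Z)$ and $\nu(f,Z)$ for the sums over an invariant set $Z$. By [IT2, Propositions 4.2 and 4.3],
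$$\mu(f,X)=2+\operatorname{Tr}f^*|H^2,\qquad \nu(f,X)=1+\delta^{-1}.\tag{2}$$

As in [IT2, §8], we shall exploit iterates that have no new fixed points. For $f^2$ it is convenient to set
$$a(Z)=(1+\delta)\,\nu(f,Z),\qquad b(Z)=2(1+\delta)^2\nu(f^2,Z)-a(Z).$$
Then (2), applied to $f$ and $f^2$, gives
$$a(X)=\tau+2,\qquad b(X)=(\tau+2)(2\tau-1).\tag{3}$$
Put $\sigma=\delta^{1/2}+\delta^{-1/2}=\sqrt{\tau+2}$. For a fixed point $p$, put
$$z_p=\frac{\operatorname{Tr}(df)_p}{1+\delta},\qquad A_p=\sigma z_p .$$
The multipliers at $p$ are $\delta^{1/2}\alpha^{\pm1}$, where $\alpha+\alpha^{-1}=A_p$. If $p$ is transverse, then $a(p)=1/(1-z_p)$.

**Lemma 3.1.** *Let $p$ be an isolated fixed point of multiplicity $\mu$ at which $-1$ is not a multiplier. Then $p$ has multiplicity $\mu$ for $f^2$, and $b(p)=\mu/(1+z_p)$.*

*Proof.* Take coordinates in which $\eta$ is the standard form, so that $f$ has constant Jacobian $\delta$. We have $\mathrm{id}-f^2=M\cdot(\mathrm{id}-f)$ with $M(p)=I+(df)_p$ invertible. This proves the first assertion.

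For $\mu=1$ the second assertion is the identity $\frac2{1-z^2}-\frac1{1-z}=\frac1{1+z}$. In general, add a small generic constant to $f$. Then $p$ splits into $\mu$ transverse fixed points, and these are all the nearby fixed points of the square. The result follows from the continuity of residues. $\square$

**Lemma 3.2.** *Let $Z$ be a set of isolated fixed points of total multiplicity $2$, with no multiplier $-1$. Put $a=a(Z)$ and $b=b(Z)$, and assume $a\ne0,1$. Then the numbers $z_p$ $(p\in Z)$, counted with multiplicity, are the two roots of*
$$(a+b-2ab)z^2+2(a-b)z+2ab-3a-3b+4=0.\tag{4}$$

*Proof.* For two distinct points we have
$$a(1-z_1)(1-z_2)=2-z_1-z_2,\qquad b(1+z_1)(1+z_2)=2+z_1+z_2 .$$
This is a linear system for $z_1+z_2$ and $z_1z_2$, with determinant $a+b-2ab$. If the determinant vanished, consistency would force $a=b\in\{0,1\}$. Cramer's rule now gives (4).

At a double point, $z_p=1$ and $b=1$. Then (4) reads $(1-a)(z-1)^2=0$. $\square$

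## 4 Indices on Exceptional Sets

Let $\mathcal E$ be an invariant connected component of the union of all curves in $X$. We need two cases of [IT2, Lemma 5.1]. If $\mathcal E$ has type $E_8$, then
$$\mu(f,\mathcal E)=9,\qquad \nu(f,\mathcal E)=\frac{1+\delta^{15}}{(1-\delta^6)(1-\delta^{10})}.\tag{5}$$
If $\mathcal E$ has type $E_6$ and $f$ flips its diagram, then $\mu(f,\mathcal E)=3$, $\mu(f^2,\mathcal E)=7$, and
$$a(\mathcal E)=\frac{\tau+1}{\tau},\qquad b(\mathcal E)=\frac{2(\tau^4-4\tau^2+1)}{\tau(\tau^2-1)(\tau-2)}-\frac{\tau+1}{\tau}.\tag{6}$$

For type $A$ we give a short direct treatment; compare [I]. Let $\mathcal E=C_1\cup\dots\cup C_n$, $n\ge2$, be a chain of invariant curves, and put $q_j=C_j\cap C_{j+1}$. A Möbius map has reciprocal multipliers at two distinct fixed points. Hence there is $x\in\mathbb C^\times$ such that the multipliers at $q_j$, along $C_j$ and $C_{j+1}$, are
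$$x\delta^{-j},\qquad x^{-1}\delta^{j+1}.\tag{7}$$
Put $x'=\delta^{n+1}/x$.

**Lemma 4.1.** *We have $\mu(f,\mathcal E)\ge n+1$, with equality if and only if $x,x'\neq1$. In that case*
$$\nu(f,\mathcal E)=\frac{1+\delta+\dots+\delta^n}{(1-x)(1-x')}.$$

*Proof.* Suppose first that $x\notin\{\delta,\dots,\delta^n\}$. Then the fixed points on $\mathcal E$ are the nodes and two points $q_0\in C_1$, $q_n\in C_n$, at which (7) also holds. All are transverse exactly when $x,x'\ne1$. The sum of their indices telescopes to the stated value.

If $x=\delta^j$ with $1\le j\le n$, then $f|C_j$ is the identity or is parabolic. In both cases $C_j$ contributes $\mu=2$ and $\nu=(1+\delta)/(1-\delta)^2$; the parabolic case is [IT2, Theorem 6.3]. This value is the limit, as $x\to\delta^j$, of the sum of the indices of $q_{j-1}$ and $q_j$. So the formula persists. $\square$

## 5 Siegel Disks

The following criterion is that of [M1] and [IT2, §7].

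**Lemma 5.1.** *Let a fixed point have multipliers $\delta^e\alpha$ and $\delta^{1-e}\alpha^{-1}$, with $e\in\{0,\frac12\}$. Suppose that $A=\alpha+\alpha^{-1}$ is algebraic and lies in $[-2,2]$. Then the point is the center of a Siegel disk in either of the following cases.*

1. *Some embedding $\iota:\overline{\mathbb Q}\to\mathbb C$ has $\iota(\tau)\in(-2,2)$ and $\iota(A)\notin[-2,2]$.*
2. *$A$ is not an algebraic integer.*

*Proof.* Since $\delta$ is not a root of unity, a multiplicative relation gives $\alpha^m=\delta^n$ with $m\neq0$. Then $\alpha$ is a unit, and $|\iota(\alpha)|=1$ whenever $|\iota(\delta)|=1$. This is incompatible with either hypothesis. So the multipliers are algebraic, independent and of modulus one, and [M1, Theorem 5.1] applies. $\square$

**Proposition 5.2.** *The number $\Lambda_6$ is realized with two Siegel disks.*

*Proof.* Take $\tau=1.68755$. Since $S(1)=-1$ and $S(-1)=3$, Lemma 2.2 gives $T$ with discriminant group $\mathbb Z/3$, on which the isometry is $-1$. By (G1) we may glue $T$ to $E_6$, equipped with its diagram flip. Apply Lemma 2.1.

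The traces of $f^*$ and $f^{*2}$ are $3$ and $7$. By (2), the fixed points off $\mathcal E$ have total multiplicity $2$ for both $f$ and $f^2$. In particular none has multiplier $-1$. Formulas (3), (6) and (4) give the following values at $\tau$ and at one of its conjugates.

| $\tau$ | $a$ | $b$ | $A_p$ |
|---|---|---|---|
| $1.68755$ | $2.095$ | $5.668$ | $-1.53,\ \ 0.67$ |
| $1.48342$ | $1.809$ | $2.091$ | $-0.14\pm0.33i$ |

Lemma 5.1(1) applies to both points. $\square$

**Proposition 5.3.** *The number $\Lambda_4$ is realized with four Siegel disks.*

*Proof.* Take $\tau=1.77309$. Here $|S(\pm1)|=1$, the required signature is $-12$, and $\tau+1$ has norm $\pm5$. Lemma 2.2 gives $T$ with discriminant module $\mathbb F_{25}$, on which the isometry has order $3$.

Let $N$ be the even overlattice of index $3$ of $A_2\oplus A_2(5)$. Its new vectors have square at most $-\frac23-\frac{10}3=-4$, so its root system is $A_2$. Act by the identity on $A_2$ and by a rotation of order $3$ on $A_2(5)$. By (G2) we may glue $N$ to $T$.

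The resulting $f$ preserves both curves of $\mathcal E=C_1\cup C_2$. Both $f^*$ and $f^{*2}$ have trace $2$, so $\mu(f,X)=\mu(f^2,X)=4$.

Suppose $x=1$ or $x'=1$ in Lemma 4.1. Then the fixed points of $f$, and of $f^2$, are one double point with $z=1$ and two simple points with $z=\tau-1$ and $z=\tau^2-\tau-1$. Lemma 3.1 and (3) give
$$\frac{\tau}{\tau-1}=(\tau+2)(2\tau-1).$$
This is impossible, since $\tau$ has degree $9$.

Hence $f$ has exactly one fixed point $p\notin\mathcal E$, and $\mu(f,\mathcal E)=\mu(f^2,\mathcal E)=3$. Let $q$ be the node, so that $x+x'=\delta(1+\delta)z_q$. Applying Lemma 4.1 to $f$ and $f^2$ turns (3) into
$$\frac{\tau+1}{\tau-1-z_q}+\frac1{1-z_p}=\tau+2,\qquad \frac{\tau+1}{\tau-1+z_q}+\frac1{1+z_p}=(\tau+2)(2\tau-1).$$
Put
$$\kappa=\frac{\tau+1}{\tau-1},\qquad P=2\tau+3-\kappa,\qquad Q=2(\tau+2)(2\tau-1)-1-\kappa,\qquad u=\frac{1+z_p}{1-z_p}.$$
Eliminating $z_q$ gives the quadratic equation $(P-u)(Q-u^{-1})=\kappa^2$. Its two solutions yield the following values of $(A_p,A_q)$ at $\tau$ and at two of its conjugates.

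| $\tau$ | one solution | the other solution |
|---|---|---|
| $1.77309$ | $(0.67,\,-0.89)$ | $(-1.59,\,-0.17)$ |
| $1.54146$ | $(-2.90,\,-0.50)$ | $(-11.5,\,-0.39)$ |
| $-1.60035$ | $(-1.50,\ 2.04)$ | $(-1.01,\ 23.1)$ |

Whichever solution occurs, Lemma 5.1(1) applies to $p$ by the second row and to $q$ by the third. By (7), the multipliers at $q_0$ and $q_2$ generate the same group as those at $q$. So these two points are centers as well. $\square$

**Proposition 5.4.** *Each of $\Lambda_{14}$, $1.20262$, $1.21639$ and $1.23039$ is realized with a Siegel disk.*

*Proof.* *The number $\Lambda_{14}$.* The table for $\rho=14$ in [IT2, §3] contains an automorphism with this Salem number, Dynkin type $A_1^{\oplus5}$, trace $-1$ and $\tau=0.39634$. No Siegel disk is asserted for it there.

By (2) it has a single fixed point $p$, and (3) gives $A_p^2=(\tau+1)^2/(\tau+2)=0.81$. The number $\tau+1$ is a unit, while $\tau+2$ has norm $3$. So Lemma 5.1(2) applies.

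*The numbers $1.20262$ and $1.21639$.* For the first, Lemma 2.2 gives a unimodular $T$ of signature $(3,11)$.

For the second, the trace polynomials of $S$ and $\Phi_{12}$ have resultant $\pm11$. By Lemma 2.2 and (G2), we can glue $T$ to a negative definite $\Phi_{12}$-lattice of rank $4$ and determinant $121$. The latter has no roots, since they would span a rank $4$ sublattice of determinant at most $16$.

In both cases add $E_8$ with the identity. Then $\mathcal E$ has type $E_8$ and $\operatorname{Tr}f^*=8$. By (2) and (5) there is exactly one fixed point $p\notin\mathcal E$, and
$$A_p=\sigma\,\frac{\tau^5-5\tau^3-\tau^2+5\tau+1}{\tau^5+\tau^4-5\tau^3-5\tau^2+4\tau+3}.$$
For $1.20262$, this is $0.30$ at $\tau=-0.08428$ and $-2.28$ at the conjugate $-1.83354$. For $1.21639$, it is $0.92$ at $\tau=0.27583$ and $2.86$ at the conjugate $0.7907$. Apply Lemma 5.1(1).

*The number $1.23039$.* We have $S(1)=-1$ and $S(-1)=5$, and the trace polynomials of $S$ and $\Phi_9$ have resultant $\pm17$. Lemma 2.2 gives $T$ with discriminant module $\mathbb Z/5\oplus\mathbb F_{17^2}$. It also gives a negative definite $\Phi_9$-lattice $M$ of rank $6$ with discriminant module $\mathbb Z/3\oplus\mathbb F_{17^2}$. By Milgram's formula the two cyclic parts have signatures $0$ and $6$.

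Let $N_0$ be the even overlattice of index $2$ of $A_5\oplus\langle-10\rangle$, with the isometry $1\oplus(-1)$. Its discriminant group is $\mathbb Z/3\oplus\mathbb Z/5$, with signatures $2$ and $0$ and actions $+1$ and $-1$. So (G1) and (G2) glue $T\oplus M\oplus N_0$ to a unimodular lattice.

The projection of the Picard lattice to $M\otimes\mathbb Q$ is $\mathfrak R^{-1}M$. A nonzero vector there has square $-2\operatorname{Tr}\xi$. Here $\xi$ is a totally positive element of the cubic field of discriminant $81$, with norm at least $17/(3\cdot81)$. Hence $\operatorname{Tr}\xi\ge3(17/243)^{1/3}>1$. All roots therefore lie in $N_0$, where they form $A_5$.

Now $\operatorname{Tr}f^*=4$, so the chain carries the whole of $\mu(f,X)=6$. Let $\alpha=x\delta^{-3}$ be the first multiplier at $q_3$. Lemma 4.1 and (2) give
$$\alpha+\alpha^{-1}=\tau^3-\tau^2-3\tau+1 .$$
This is $1.55$ at $\tau=-0.19993$ and $-2.22$ at the conjugate $1.1301$. By Lemma 5.1(1) and (7), all six fixed points are centers of Siegel disks. $\square$

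## 6 Picard Number 0

**Proposition 6.1.** *The number $\Lambda_0$ is realized with a Siegel disk.*

*Proof.* Take $\tau=-0.83694$, and let $\tau'=0.6776$ be the indicated conjugate. Since $|S(\pm1)|=1$, Lemmas 2.2 and 2.1 give an automorphism of a surface without curves. By Newton's identities, $f^{*n}$ has trace $0,2,2,0$ for $n=1,2,4,7$. Hence
$$\mu(f,X)=\mu(f^7,X)=2,\qquad \mu(f^2,X)=\mu(f^4,X)=4 .$$
Let $Z$ be the fixed point set of $f$. Let $A_1,A_2$ be the values $A_p$ on $Z$, counted with multiplicity.

*The seventh iterate.* Define $h_n$ by $h_n(t+t^{-1})=t^n+t^{-n}$. If $Z$ consists of two points, both are transverse for $f^7$, and (2) gives
$$\frac1{h_7(\sigma)-h_7(A_1)}+\frac1{h_7(\sigma)-h_7(A_2)}=h_7(\sigma).\tag{8}$$
This equation, like those below, is unchanged when $\sigma,A_1,A_2$ all change sign. So after Galois conjugation we may still take $\sigma>0$.

Suppose $-1$ is a multiplier at a point of $Z$. Then $Z$ has two points, with $z_1=-1$ and, by (3), $1/(1-z_2)=\tau+\frac32$. At $\tau'$ the two sides of (8) would be $-1.65$ and $-0.82$. Hence $-1$ is not a multiplier.

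*The second iterate.* We have $a(Z)=\tau+2$. Define $y$ by $b(Z)=(\tau+2)(1-2y)$. By Lemma 3.2, $A_1$ and $A_2$ are the roots of
$$VA^2+2\sigma yA+\tau(\tau+1)-(\tau+2)(2\tau+1)y=0,\qquad V=(2\tau+3)y-\tau-1.\tag{9}$$
By Lemma 3.1, the remaining fixed points of $f^2$ form a transverse $2$-cycle. Let $v$ be their common $z$-value with respect to $f^2$, whose special trace is $\tau^2-2$. The first formula in (3), applied to $f^2$, reads
$$\tau(1-y)+\frac2{1-v}=\tau^2 .$$

*The fourth iterate.* No multiplicity increases from $f^2$ to $f^4$, so $f^2$ has no multiplier $-1$. Its $z$-values on $Z$ are $(A_i^2-2)/\tau$. Lemma 3.1 and the second formula in (3), applied to $f^2$, give
$$\sum_{i=1}^2\frac{\tau}{A_i^2+\tau-2}+\frac2{1+v}=\tau^2(2\tau^2-5).$$
Eliminate $v$, evaluate the sum by (9), and put $U=\tau^2-1-2(\tau^2+\tau-1)y$. We obtain
$$\frac{(\tau+2)y^2-UV}{U^2+(\tau^2-4)y^2}+\frac{y+\tau-1}{\tau y+\tau^2-\tau-1}=\tau(2\tau^2-5).$$
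Clearing denominators gives a cubic equation for $y$ over $\mathbb Q(\tau)$. Its leading coefficient is, up to sign,
$$\tau(8\tau^7+16\tau^6-26\tau^5-56\tau^4+7\tau^3+22\tau^2+12),$$
which is nonzero because $\tau$ has degree $11$. Thus $y$, $A_1$ and $A_2$ are algebraic. The three roots and the corresponding solutions of (9) are as follows.

| $y$ at $\tau$ | $A_1,A_2$ | $y$ at $\tau'$ | $A_1,A_2$ |
|---|---|---|---|
| $0.0736$ | $0.70,\ \ 1.73$ | $0.0082$ | $-0.80,\ \ 0.82$ |
| $0.6605$ | $-1.68,\ -0.32$ | $0.4524$ | $-6.03,\ \ 0.97$ |
| $0.8520$ | $-1.55,\ -0.36$ | $0.9317$ | $-2.19,\ \ 0.91$ |

*Conclusion.* The left half of the table shows that $A_1$ and $A_2$ are distinct and lie in $(-2,2)$. In particular (8) holds.

Choose an embedding $\iota$ with $\iota(\tau)=\tau'$. For the first root at $\tau'$, the two sides of (8) are $-2.9$ and $-0.82$. So $\iota(y)$ is one of the other two roots, and some $\iota(A_i)$ lies outside $[-2,2]$. By Lemma 5.1(1), the corresponding point is the center of a Siegel disk. $\square$

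*Proof of Theorems 1.1 and 1.2.* The Salem numbers below $1.3$ of degree at most $22$ are completely known [Mo], as are the smallest ones of degrees $4$ and $6$; see [IT2, §3]. Those below $5/4$ are the ten in Theorem 1.2 together with $1.18837$, the smallest of degree $18$. Bayer-Fluckiger [BF1] proved that this last number does not occur on any non-projective K3 surface. Together with (1), this gives the lower bounds in Theorem 1.1 and the necessity in Theorem 1.2.

The numbers $\Lambda_\rho$ with $\rho=2,8,10,12,16,18$ are realized with Siegel disks by [IT2, Theorem 7.4]. All remaining numbers in the two theorems are covered by Propositions 5.2–5.4 and 6.1. $\square$

## 7 Resonant Disks

Equivariant linearization at quotient singularities is developed in [I]. We include a proof of the case we need.

**Lemma 7.1.** *Let $f$ be as in Lemma 2.1. Suppose that $f$ preserves a component $\mathcal E$ of type $D$ or $E$, or flips a component $\mathcal E$ of type $A_n$ with $n\ge2$. Then $f$ has a resonant disk.*

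*Proof.* Contract $\mathcal E$ to a singularity $\mathbb C^2/G$, with $G\subset\mathrm{SL}_2(\mathbb C)$ finite. Lift $f$ to a germ $\tilde f$ of $(\mathbb C^2,0)$ normalizing $G$. Its linear part $J$ has determinant $\delta$ and induces the same automorphism of $G$ as $\tilde f$.

In types $D$ and $E$ the group $G$ is irreducible, so some power $J^m$ is scalar. In type $A_n$ the flip acts by inversion on $G\cong A_n^\vee/A_n$. Then $J$ exchanges the two eigenlines of $G$, and $J^2$ is scalar.

The eigenvalues of $J$ are therefore $\zeta^{\pm1}\delta^{1/2}$ with $\zeta$ a root of unity. Up to factors of modulus one, the small divisors in degree $j\ge2$ are $\zeta'\delta^{(j-1)/2}-1$, with $\zeta'$ a power of $\zeta$. They are nonzero. By the Baker–Fel'dman theorem they are bounded below by a constant times a negative power of $j$. Siegel's theorem gives a germ $\phi$, tangent to the identity, with $\phi\tilde f\phi^{-1}=J$.

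For $g\in G$, the germ $\phi g\phi^{-1}$ commutes with $J^m$, a scalar of infinite order. Hence it is linear, and equals $g$. So $\phi$ descends to the quotient and lifts to the minimal resolution.

Near $\mathcal E$, the map $f$ thus belongs to a one-dimensional compact group of automorphisms. It has a fixed point on the tree of rational curves $\mathcal E$, and Cartan's theorem linearizes the group there. $\square$

To create such a component we use a variant of Kneser's neighbor construction.

**Lemma 7.2.** *Let $F$ be an isometry of an even unimodular lattice $L$, and let $M\subset L\otimes\mathbb Q$ be an $F$-invariant even lattice of any rank. Then $M$ lies in an $F$-invariant even unimodular lattice spanning $L\otimes\mathbb Q$.*

*Proof.* Put $M^*=\{x\in L\otimes\mathbb Q:(x,M)\subset\mathbb Z\}$ and $L'=M+(L\cap M^*)$. This lattice is even and invariant. Since $L\cap M^*$ is the dual of $L+M$, the dual of $L'$ is $M^*\cap(L+M)=L'$. $\square$

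*Proof of Theorem 1.3.* (1) Let $S$ be the minimal polynomial of $\lambda$, and define $K/k$ as in §2.

Suppose first that $K/k$ is unramified at all finite primes. Then $-1$ fails to be a local norm at exactly $d/2-1$ places, so this number is even. Thus $d=6$ or $14$, and Lemma 2.2 gives a unimodular $T$. Add copies of $E_8$ with the identity, and apply Lemmas 2.1 and 7.1.

Suppose next that a finite prime ramifies. We use the following result [BF2, Theorem 5]; see also [T, §1].

> Let $P\in\mathbb Z[t]$ be monic and palindromic of degree $22$, with $1$ and $-1$ as roots of multiplicity at least $3$. Call two self-reciprocal irreducible factors of $P$ (including $t\pm1$) *linked* if, for some prime $p$, they have self-reciprocal irreducible factors over $\mathbb Z_p$ with a common factor modulo $p$. If all are connected by links, then every semisimple element of $\mathrm{SO}(3,19)$ with characteristic polynomial $P$ preserves an even unimodular lattice.

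Take $P=S(t)(t-1)^4(t+1)^{18-d}$. The factors $t\pm1$ are linked at $2$. A ramified prime of $K$ corresponds to a self-reciprocal $p$-adic factor of $S$, and modulo this prime $\lambda\equiv\lambda^{-1}$, that is, $\lambda\equiv\pm1$. So $S$ is linked to $t-1$ or $t+1$. We obtain $(L,F)$ as in Lemma 2.1, with the given $\delta$.

The rational eigenspaces for $+1$ and $-1$ are negative definite of dimension at least $4$. By the Hasse–Minkowski theorem they contain vectors $e_+$ and $e_-$ of squares $-2$ and $-6$. The vectors $r_\pm=(e_+\pm e_-)/2$ are simple roots of a lattice $A_2$, and $F$ exchanges them. By Lemma 7.2 we may assume that $r_\pm\in L$.

The irreducible component of the root system of $N$ containing $r_\pm$ is preserved by $F$ and by the Weyl group. Suppose it has type $A_n$. No permutation of coordinates exchanges $\varepsilon_i-\varepsilon_j$ with $\varepsilon_j-\varepsilon_l$, for distinct $i,j,l$. So $F$ does not act on this component as an element of the Weyl group, and the automorphism given by Lemma 2.1 flips it. Thus Lemma 7.1 applies whatever the type.

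(2) Put $m=d/2=11-\rho/2$. For $m\ge4$ and large integers $n$, consider
$$R_n(w)=(w^2-4)\,h_{m-3}(w)\,(w-n)+\ell(w),\qquad \ell(w)=\begin{cases}1-w&(m\text{ even}),\\ w-3&(m\text{ odd}).\end{cases}$$
One root is $n+O(1)$. The others are real and tend to the simple roots of $(w^2-4)h_{m-3}(w)$. They lie in $(-2,2)$, because $R_n(2)<0$ and $(-1)^mR_n(-2)>0$.

By Kronecker's theorem, a factor of $R_n$ missing the large root has its roots in a finite set depending only on $m$. Each element of this set is a root of at most one $R_n$, because $\ell$ is coprime to $(w^2-4)h_{m-3}$. So for large $n$, $R_n$ is the trace polynomial of a Salem number $\lambda_n=n+O(1)$. Its minimal polynomial has $S(1)=-1$, and $S(-1)=3$ or $5$ according as $m$ is even or odd. For $m=2$ and $m=3$, use $w^2-nw-1$ and $(w^2-4)(w-n)-1$ instead.

For $d\le14$, part (1) realizes $\lambda_n$. For $d=16,18,20$, Lemma 2.2 and (G1) let us glue $T$ to $E_6$, $A_4$, $A_2$ respectively, each with its flip. Then Lemma 7.1 applies.

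Finally, Salem numbers with commensurable logarithms are powers of a single Salem number [S]. Finitely many geometric progressions cannot contain a sequence $n+O(1)$. $\square$

## Appendix: Table of Salem Polynomials

| $\lambda$ | $S(t)$ | $S(1)$ | $S(-1)$ |
|---|---|---|---|
| $1.20262$ | $t^{14}-t^{12}-t^7-t^2+1$ | $-1$ | $1$ |
| $1.21639$ | $t^{10}-t^6-t^5-t^4+1$ | $-1$ | $1$ |
| $\Lambda_4$ | $t^{18}-t^{17}-t^{10}+t^9-t^8-t+1$ | $-1$ | $1$ |
| $1.23039$ | $t^{10}-t^7-t^5-t^3+1$ | $-1$ | $5$ |
| $\Lambda_0$ | $t^{22}-t^{20}-t^{19}+t^{15}+t^{14}-t^{12}-t^{11}-t^{10}+t^8+t^7-t^3-t^2+1$ | $-1$ | $1$ |
| $\Lambda_6$ | $t^{16}-t^{15}-t^8-t+1$ | $-1$ | $3$ |
| $\Lambda_{14}$ | $t^8-t^5-t^4-t^3+1$ | $-1$ | $3$ |
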